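\documentclass[reqno,11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{mathtools,amssymb,amsthm,enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\bbE}{\mathbb E}
\newcommand{\caF}{\mathcal F}
\newcommand{\caH}{\mathcal H}
\newcommand{\caL}{\mathcal L}
\newcommand{\de}{\,\mathrm d}
\newcommand{\e}[1]{\mathrm e^{#1}}
\newcommand{\one}{\mathbf 1}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\Hf}{H_{\mathrm f}}
\newcommand{\Hp}{H_{\mathrm p}}
\newcommand{\HI}{H_{\mathrm I}}
\DeclareMathOperator{\spec}{spec}

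\title[A short proof of enhanced binding]{A short proof of enhanced binding in the one-particle Nelson model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A potential well that is too shallow to hold a quantum particle can still hold it when the particle is coupled to a quantized field. Betz, Schmidt and Sellke proved this for one particle coupled strongly and linearly to a scalar field, using the Gaussian correlation inequality and a decomposition of path space. We give a short proof that needs neither. A trial state, obtained by removing one boson from a low energy state of the translation invariant system, shows that the binding energy is positive. A submultiplicativity bound for the vacuum component of the semigroup then produces a ground state. The argument also removes the monotonicity assumptions on the external potential and the pair potential.
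\end{abstract}

\maketitle

\section{Introduction and Results}

A particle that interacts strongly with a Bose field is surrounded by a large cloud of bosons. The particle and its cloud form a heavy object, and heavy objects are easy to trap. One therefore expects any attractive potential, however weak, to produce a bound state once the coupling is strong enough. The effect is known as enhanced binding.

For a single particle coupled linearly to a scalar field, it was established by Betz, Schmidt and Sellke \cite[Theorem 1.2]{BSS}. The purpose of this paper is to give a simpler proof of their theorem. We first describe the model and the results. Earlier work, and the ideas we take from it, are discussed in Section~\ref{sec:earlier}.

Let $d\ge1$, let $\caF$ be the bosonic Fock space over $L^2(\R^d)$ with vacuum $\Omega$, and put $\caH=L^2(\R^d)\otimes\caF$. The dispersion relation $\omega$ and the cutoff function $\hat\varphi$ are real and radial, $\omega>0$ almost everywhere, and $\hat\varphi/\sqrt\omega$ and $\hat\varphi/\omega$ belong to $L^2(\R^d)$. We abbreviate
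\[
v=\frac{\hat\varphi}{2\sqrt\omega},\qquad u=\frac v\omega .
\]
For a bounded measurable $U:\R^d\to\R$, and for $\delta>0$ and $\alpha\ge0$, the Nelson Hamiltonian is
\[
H=H(\alpha)=\Hp+\Hf+\alpha\HI ,\qquad \Hp=-\tfrac12\Delta+\delta U,
\]
where
\[
\Hf=\int\omega(k)\,a_k^\dagger a_k\de k,\qquad
\HI=\int v(k)\big(\e{-ik\cdot x}a_k^\dagger+\e{ik\cdot x}a_k\big)\de k .
\]
We write $H_0=H-\delta U$ for the translation invariant Hamiltonian at the same coupling, and
\[
E=E(\alpha)=\inf\spec H,\qquad E_0=E_0(\alpha)=\inf\spec H_0 .
\]
A ground state is an eigenvector of $H$ with eigenvalue $E$.

We use two textbook properties of the semigroup, both of which are also used in \cite{BSS}; see \cite[Chapter 2]{HL}. The first is the Feynman--Kac formula. Let $\bbE^x$ denote expectation for a Brownian motion $(x_t)$ started at $x$, and set
\begin{align*}
W(x,t)&=\frac12\int v(k)^2\cos(k\cdot x)\,\e{-|t|\omega(k)}\de k,\\
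I_s^t&=-\delta\int_s^tU(x_r)\de r+\alpha^2\int_s^t\!\!\int_s^tW(x_r-x_{r'},r-r')\de r\de r' .
\end{align*}
Then, for $f_1,f_2\in L^2(\R^d)$,
\begin{equation}\label{eq:FK}
\la f_1\otimes\Omega,\e{-tH}f_2\otimes\Omega\ra=\int\overline{f_1(x)}\;\bbE^x\big[\e{I_0^t}f_2(x_t)\big]\de x .
\end{equation}
The second is positivity. In the Schr\"odinger representation, $\caF=L^2(Q)$ for a probability space $Q$, the vacuum is the constant function $1$, and
\begin{equation}\label{eq:pos}
\e{-tH}\text{ preserves positivity on }\caH=L^2(\R^d\times Q).
\end{equation}

Our assumptions are the following.
\begin{enumerate}[label=\textbf{(H.\arabic*)},ref=(H.\arabic*)]
\item\label{H1} $U$ is bounded, $U\le0$, $U<0$ on a set of positive measure, and $U(x)\to0$ as $|x|\to\infty$.
\item\label{H2} The coupling is nontrivial and infrared regular: $0<\|u\|_2<\infty$.
\end{enumerate}
After a constant is subtracted from $U$, they follow from the assumptions (A.1), (A.2) and (B) of \cite{BSS}. We recall those assumptions and check the implication in Appendix~\ref{app}.

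\begin{example}
Take $d=3$, $\omega(k)=|k|$, and let $\hat\varphi$ be the indicator of a shell $0<\kappa\le|k|\le\kappa'$. Let $-U$ be the indicator of any bounded set of positive measure. Then \ref{H1} and \ref{H2} hold. Here $W(\cdot,t)$ changes sign and $U$ need not be radial, so this model is not covered by \cite{BSS}.
\end{example}

\begin{theorem}\label{thm:main}
Let \ref{H1} and \ref{H2} hold. For every $\delta>0$ one can find $\alpha^*>0$ such that $E(\alpha)$ is an eigenvalue of $H(\alpha)$ whenever $\alpha\ge\alpha^*$. In particular, this conclusion holds under the assumptions {\rm(A.1)}, {\rm(A.2)} and {\rm(B)} of \cite{BSS}.
\end{theorem}

\begin{remark}
Theorem~\ref{thm:main} contains the main theorem of \cite{BSS} in full. We do not pursue two by-products of the proof given there, namely the estimate of $\alpha^*$ for small $\delta$ \cite[Remark 1.3]{BSS} and the localization bound for the path measure \cite[Theorem 1.5]{BSS}.
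\end{remark}

The statement on persistence of binding in \cite[Proposition 1.4]{BSS} extends in the same way.

\begin{proposition}\label{prop:persist}
Let \ref{H1} and \ref{H2} hold. If $\inf\spec\Hp<0$, then $E(\alpha)$ is an eigenvalue of $H(\alpha)$ for every $\alpha\ge0$.
\end{proposition}

The proof of Theorem~\ref{thm:main} has two independent steps. In the first we show that the well lowers the energy. The obvious trial state is $g(x)\Psi$, where $\Psi$ nearly minimizes $H_0$ and $g$ places the particle in the well. This costs kinetic energy that a shallow well cannot repay. At strong coupling, however, $a_k\Psi$ is close to $-\alpha u(k)\e{-ik\cdot x}\Psi$. Multiplication by a suitable $g(x)$ can therefore be imitated by an annihilation operator, and annihilation operators commute with the Laplacian. The imitation has the same potential energy in the limit, and its cost tends to zero.

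\begin{theorem}\label{thm:binding}
Under \ref{H1} and \ref{H2}, for every $\delta>0$,
\[
\limsup_{\alpha\to\infty}\big(E(\alpha)-E_0(\alpha)\big)<0 .
\]
\end{theorem}

In the second step $\alpha$ is fixed, and we study the vacuum component $K_t$ of $\e{-t(H-E)}$, an operator on $L^2(\R^d)$. Infrared regularity makes $\|K_t\|$ submultiplicative up to a constant, which keeps it bounded away from zero. If $E<E_0$, then $K_t$ is compact up to an exponentially small error. These two facts prevent $K_t$ from tending weakly to zero.

\begin{theorem}\label{thm:criterion}
Under \ref{H1} and \ref{H2}, if $E(\alpha)<E_0(\alpha)$, then $E(\alpha)$ is an eigenvalue of $H(\alpha)$.
\end{theorem}

Section~\ref{sec:earlier} is not needed for the proofs. Theorem~\ref{thm:binding} is proved in Sections~\ref{sec:notation} and~\ref{sec:binding}, Theorem~\ref{thm:criterion} in Section~\ref{sec:criterion}, and the two are combined in Section~\ref{sec:end}.

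\section{Earlier approaches to the existence of bound states}\label{sec:earlier}

\subsection{The binding condition}
The inequality $E<E_0$ is the binding condition of Griesemer, Lieb and Loss \cite{GLL}, who showed that it yields a ground state in the Pauli--Fierz model. They verified it when $\Hp$ has negative spectrum by averaging a trial state over translations \cite[Theorem 3.1]{GLL}, and we use the same averaging. Enhanced binding for the Pauli--Fierz model was obtained in the dipole approximation in \cite{HSp}, and for the full model in \cite{HVV,KM}, among other works.

For the Nelson model, ground states were constructed by G\'erard \cite{Ge} for confining potentials, and by Panati \cite{Pa} and Hiroshima and Matte \cite{HM} under a binding condition. Thus results like Theorem~\ref{thm:criterion} are known, and what we add is a short proof. We use none of those papers' results.

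The remaining difficulty is to verify the condition when $\Hp$ does not bind. Hiroshima and Sasaki \cite{HSa} treat two or more particles, using the attraction that the field induces between them. Falconi, Olgiati and Rougerie \cite{FOR} treat one particle in the quasi-classical limit. It is left open in \cite[Section 2.1]{BSS} whether spectral methods can handle one particle at finite coupling. The proof of Theorem~\ref{thm:binding}, which involves no path integrals, shows that they can.

\subsection{The effective mass}
The closest precedent we know for our first step is the proof by Lieb and Seiringer \cite{LS} that the mass of the Fr\"ohlich polaron diverges at strong coupling. They build a trial state by applying a function of the field momentum to the exact ground state at zero total momentum, and they evaluate it from leading order energy asymptotics. My\'sliwy and Seiringer \cite{MS} prove divergence of the mass for regular couplings. Our Lemma~\ref{lem:energy} is the elementary leading order part of their Theorem~1.

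We follow the same principle with an annihilation operator. Applying a one-mode operator to an unknown ground state is an old device, familiar from Feynman's work on liquid helium \cite{Fe}. The commutator that we need is the standard pull-through formula; see for instance \cite{Ge}. We do not know of an earlier use of this trial state to prove enhanced binding. It works for a fixed potential, and the effective mass never has to be defined.

\subsection{Functional integrals}
Spohn \cite{Sp} proved existence of ground states from the Feynman--Kac formula, under a condition relating the coupling to the spectrum of $\Hp$. Two ideas in our second step go back to that approach. Infrared regularity bounds the interaction between past and future, and a lower bound on the vacuum overlap can be combined with compactness to obtain a nonzero weak limit. Related overlap criteria are developed by Hinrichs and Polzer \cite{HP}.

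The only earlier proof of \cite[Theorem 1.2]{BSS} known to us is the original one. It compares the path measure with a Gaussian measure by means of Royen's correlation inequality \cite{Ro} and estimates of Sellke \cite{Se}, and deduces that paths spend a positive fraction of their time near the well. An excursion decomposition, together with comparisons between starting points, then gives localization at a single time. Section~\ref{sec:binding} replaces the Gaussian comparison. Section~\ref{sec:criterion} replaces the excursion analysis: since we work with the operator norm of $K_t$, no starting points have to be compared.

\section{Proof of Main Results}

\subsection{Notation and a preliminary energy estimate}\label{sec:notation}
We assume \ref{H1} and \ref{H2} throughout. Inner products are antilinear in the first argument. Write $a(h)=\int\overline{h(k)}\,a_k\de k$, with adjoint $a^\dagger(h)$, and $v_x(k)=v(k)\e{-ik\cdot x}$. Then $\HI=a(v_x)+a^\dagger(v_x)$.

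For $\Theta\in D(\Hf^{1/2})$, the vector $a_k\Theta\in\caH$ is defined for almost every $k$, and $\|\Hf^{1/2}\Theta\|^2=\int\omega(k)\|a_k\Theta\|^2\de k$. Hence $a(h)$ and $a^\dagger(h)$ are $\Hf^{1/2}$-bounded when $h,h/\sqrt\omega\in L^2$. By the Kato--Rellich theorem, $H$ and $H_0$ have the same domain and the same cores as $-\frac12\Delta+\Hf$.

Put
\[
b_k=a_k+\alpha u(k)\e{-ik\cdot x},\qquad S=\int\omega(k)u(k)^2\de k<\infty .
\]
Completing the square gives, on the form domain of $H_0$,
\begin{equation}\label{eq:square}
\la\Theta,(H_0+\alpha^2S)\Theta\ra=\tfrac12\|\nabla_x\Theta\|^2+\int\omega(k)\|b_k\Theta\|^2\de k .
\end{equation}

\begin{lemma}\label{lem:energy}
We have $0\le E_0(\alpha)+\alpha^2S=o(\alpha^2)$ as $\alpha\to\infty$.
\end{lemma}

\begin{proof}
The lower bound follows from \eqref{eq:square}. Let $\Xi\in\caF$ be the normalized coherent state with $a_k\Xi=-\alpha u(k)\Xi$. Let $f\in C_c^\infty(\R^d)$ be normalized and supported in $\{|x|\le r\}$. Then $b_k(f\otimes\Xi)=\alpha u(k)(\e{-ik\cdot x}-1)f\otimes\Xi$, so \eqref{eq:square} yields
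\[
E_0+\alpha^2S\le\tfrac12\|\nabla f\|_2^2+\alpha^2\int\omega(k)u(k)^2\min\{4,r^2|k|^2\}\de k .
\]
Divide by $\alpha^2$ and let $\alpha\to\infty$. The remaining integral tends to zero as $r\to0$, by dominated convergence.
\end{proof}

\subsection{Proof of Theorem \ref{thm:binding}}\label{sec:binding}
Fix $m\ge1$ so large that $u\one_\Lambda\ne0$ in $L^2$, where
\[
\Lambda=\{k:\ |k|\le m,\ 1/m\le\omega(k)\le m\}.
\]
The function
\[
g(z)=(2\pi)^{-d/2}\int_\Lambda u(k)\e{-ik\cdot z}\de k
\]
does not depend on $\alpha$. It is a nonzero element of $L^2(\R^d)$ and is real analytic, so it vanishes only on a null set. By \ref{H1},
\begin{equation}\label{eq:gain}
\int U(z)|g(z)|^2\de z<0 .
\end{equation}
For $y\in\R^d$ let $h_y(k)=(2\pi)^{-d/2}\one_\Lambda(k)\e{-ik\cdot y}$, and define on $D(\Hf^{1/2})$
\begin{align*}
A_y&=\int\overline{h_y(k)}\,a_k\de k=a(h_y),\\
B_y&=\int\overline{h_y(k)}\,b_k\de k=A_y+\alpha g(x-y),\\
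C_y&=\int\overline{h_y(k)}\,\omega(k)b_k\de k=a(\omega h_y)+\alpha\la h_y,v_x\ra .
\end{align*}

\begin{lemma}[Pull-through formula]\label{lem:pull}
If $\Psi\in D(H_0^2)$, then $A_y\Psi\in D(H_0)$ and
\[
H_0A_y\Psi=A_yH_0\Psi-C_y\Psi .
\]
\end{lemma}

\begin{proof}
The vectors $f\otimes a^\dagger(\phi_1)\cdots a^\dagger(\phi_n)\Omega$ with $f\in C_c^\infty$, $n\ge0$ and $\phi_j,\omega\phi_j\in L^2$ span a core for $H_0$ that is invariant under $a^\dagger(h_y)$. For $\Theta$ in this core, the commutation relations give
\[
a^\dagger(h_y)H_0\Theta=H_0a^\dagger(h_y)\Theta-a^\dagger(\omega h_y)\Theta-\alpha\la v_x,h_y\ra\Theta .
\]
Take the inner product with $\Psi$. Both $\Psi$ and $H_0\Psi$ lie in $D(\Hf)$, so we obtain $\la H_0\Theta,A_y\Psi\ra=\la\Theta,A_yH_0\Psi-C_y\Psi\ra$. The claim follows because $H_0$ is self-adjoint.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:binding}]
For a family $(F_y)$ of vectors in $\caH$, write
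\[
\|F_y\|_*=\Big(\int_{\R^d}\|F_y\|^2\de y\Big)^{1/2}.
\]
By Fubini's theorem, $\|g(x-y)\Theta\|_*=\|g\|_2\|\Theta\|$ for all $\Theta\in\caH$.

Let $\caL\ne\{0\}$ be the spectral subspace of $H_0$ for the interval $[E_0,E_0+\alpha^{-1}]$, and put
\[
\eta=\alpha^{-1}\sqrt{m\,(E_0+\alpha^2S+\alpha^{-1})} .
\]
By Lemma~\ref{lem:energy}, $\eta\to0$ as $\alpha\to\infty$. For $\Theta\in\caL$, Plancherel's theorem for $\caH$-valued functions gives
\[
\|B_y\Theta\|_*^2=\int_\Lambda\|b_k\Theta\|^2\de k,\qquad
\|C_y\Theta\|_*^2=\int_\Lambda\omega(k)^2\|b_k\Theta\|^2\de k .
\]
On $\Lambda$, both $1$ and $\omega^2$ are at most $m\omega$. Hence \eqref{eq:square} implies the first two of the bounds
\begin{equation}\label{eq:ABC}
\begin{gathered}
\|B_y\Theta\|_*\le\alpha\eta\|\Theta\|,\qquad
\|C_y\Theta\|_*\le\alpha\eta\|\Theta\|,\\
\|A_y\Theta\|_*\le\alpha(\|g\|_2+\eta)\|\Theta\| ,
\end{gathered}
\end{equation}
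and the third follows from $A_y=B_y-\alpha g(x-y)$.

Choose a unit vector $\Psi\in\caL$. Our trial states are
\[
\Phi_y=-\alpha^{-1}A_y\Psi .
\]
By the formula for $B_y$ and by Lemma~\ref{lem:pull},
\begin{align*}
\Phi_y-g(x-y)\Psi&=-\alpha^{-1}B_y\Psi,\\
(H_0-E_0)\Phi_y&=\alpha^{-1}C_y\Psi-\alpha^{-1}A_y(H_0-E_0)\Psi .
\end{align*}
The vector $(H_0-E_0)\Psi$ lies in $\caL$ and has norm at most $\alpha^{-1}$. So \eqref{eq:ABC} gives
\begin{equation}\label{eq:close}
\|\Phi_y-g(x-y)\Psi\|_*\le\eta,\qquad
\|(H_0-E_0)\Phi_y\|_*\le\eta+\frac{\|g\|_2+\eta}{\alpha}.
\end{equation}

Translating the particle and the field together leaves $H_0$ invariant. Therefore $H_0+\delta U(x-y)$ is unitarily equivalent to $H$, and
\begin{equation}\label{eq:translate}
H_0+\delta U(x-y)\ge E\qquad\text{for every }y\in\R^d .
\end{equation}
We test this inequality on $\Phi_y$ and integrate over $y$:
\[
(E-E_0)\|\Phi_y\|_*^2\le\|\Phi_y\|_*\,\|(H_0-E_0)\Phi_y\|_*+\delta\int\la\Phi_y,U(x-y)\Phi_y\ra\de y .
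\]
Let $\alpha\to\infty$ and use \eqref{eq:close}. Then $\|\Phi_y\|_*\to\|g\|_2$, and the first term on the right tends to zero. Replacing $\Phi_y$ by $g(x-y)\Psi$ changes the last integral by at most $\|U\|_\infty\,\eta\,(2\|g\|_2+\eta)$, and turns it into $\int U|g|^2$. Thus
\[
\limsup_{\alpha\to\infty}\,(E-E_0)\le\frac{\delta}{\|g\|_2^2}\int U(z)|g(z)|^2\de z ,
\]
which is negative by \eqref{eq:gain}.
\end{proof}

\subsection{Proof of Theorem \ref{thm:criterion}}\label{sec:criterion}
Now $\alpha$ is fixed. Put $c=\exp(-\alpha^2\|u\|_2^2)\in(0,1]$, and define $K_t$ on $L^2(\R^d)$ by
\[
\la f_1,K_tf_2\ra=\la f_1\otimes\Omega,\e{-t(H-E)}f_2\otimes\Omega\ra .
\]
Since $H\ge E$, we have $0\le K_t\le K_s\le1$ as quadratic forms for $t\ge s\ge0$. By \eqref{eq:FK},
\begin{equation}\label{eq:K}
(K_tf)(x)=\e{tE}\,\bbE^x\big[\e{I_0^t}f(x_t)\big].
\end{equation}

\begin{lemma}\label{lem:norm}
For every $t>0$ we have $\|K_t\|\ge c$.
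\end{lemma}

\begin{proof}
Bounding the cosine in $W$ by $1$, we find for every path
\[
I_0^{s+t}-I_0^s-I_s^{s+t}\le2\alpha^2\int_{-\infty}^s\int_s^\infty W(0,r-r')\de r\de r'=\alpha^2\|u\|_2^2 .
\]
By \eqref{eq:K} and the Markov property, $|K_{s+t}f|\le c^{-1}K_sK_t|f|$ almost everywhere. Hence $\|K_{s+t}\|\le c^{-1}\|K_s\|\|K_t\|$, and so $\|K_{nt}\|\le(\|K_t\|/c)^n$ for all $n\ge1$.

Let $\Theta\in L^2(\R^d\times Q)$ be a unit vector such that $|\Theta|\le f\otimes\Omega$ for some $f\in L^2(\R^d)$. Jensen's inequality for the spectral measure of $\Theta$, followed by \eqref{eq:pos}, gives
\[
\la\Theta,\e{-t(H-E)}\Theta\ra^n\le\la\Theta,\e{-nt(H-E)}\Theta\ra\le\la f,K_{nt}f\ra\le\|f\|_2^2\,\big(\|K_t\|/c\big)^n .
\]
Taking $n$-th roots and letting $n\to\infty$, we get $\la\Theta,\e{-t(H-E)}\Theta\ra\le\|K_t\|/c$. The admissible $\Theta$ include all normalized bounded functions with bounded support in $x$, so they are dense in the unit sphere. Therefore $1=\|\e{-t(H-E)}\|\le\|K_t\|/c$.
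\end{proof}

\begin{lemma}\label{lem:compact}
Suppose that $\gamma=\frac12(E_0-E)>0$. Then for every $t>0$ we can write $K_t=K_t'+D_t$, where $0\le K_t'\le\e{-\gamma t}$ and $D_t$ is compact.
\end{lemma}

\begin{proof}
Let $\chi$ be the indicator of a ball outside which $\delta|U|\le\gamma$. Then
\[
H'=H_0+\delta(1-\chi)U\ge E_0-\gamma=E+\gamma .
\]
Define $K_t'$ in the same way as $K_t$, with $\e{-t(H'-E)}$ in place of $\e{-t(H-E)}$. Then $0\le K_t'\le\e{-\gamma t}$.

Apply \eqref{eq:FK} to $H$ and to $H'$. For fixed $t$, the two exponents are bounded uniformly in the path, and they differ by $\delta\int_0^t(\chi U)(x_s)\de s$. Hence $D_t=K_t-K_t'$ has an integral kernel with
\[
|D_t(x,y)|\le M_t\,p_t(x-y)\,\bbE^{x,y}\Big[\int_0^t\chi(x_s)\de s\Big].
\]
Here $M_t$ is a constant, $p_t$ is the heat kernel, and $\bbE^{x,y}$ refers to the Brownian bridge from $x$ to $y$ in time $t$. The right side is bounded, and its integral over $x$ and $y$ equals $M_t\,t\int\chi<\infty$. The kernel is therefore square integrable, and $D_t$ is Hilbert--Schmidt.
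\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:criterion}]
By Lemma~\ref{lem:norm} there are unit vectors $f_n\in L^2(\R^d)$ with $\la f_n,K_nf_n\ra\ge c-1/n$. Along a subsequence they converge weakly to some $f$. Fix $t>0$. For $n\ge t$, monotonicity and Lemma~\ref{lem:compact} give
\[
c-1/n\le\la f_n,K_tf_n\ra\le\e{-\gamma t}+\la f_n,D_tf_n\ra .
\]
Since $D_t$ is compact, we can pass to the limit along the subsequence. Using $D_t\le K_t$, we obtain
\[
c\le\e{-\gamma t}+\la f,D_tf\ra\le\e{-\gamma t}+\la f\otimes\Omega,\e{-t(H-E)}f\otimes\Omega\ra .
\]
The vector $f$ does not depend on $t$. As $t\to\infty$, the spectral theorem yields
\[
\|\one_{\{E\}}(H)\,f\otimes\Omega\|^2\ge c>0 .
\]
So $E$ is an eigenvalue of $H$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main} and Proposition \ref{prop:persist}}\label{sec:end}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Theorem~\ref{thm:binding} there is $\alpha^*>0$ with $E(\alpha)<E_0(\alpha)$ for all $\alpha\ge\alpha^*$. Theorem~\ref{thm:criterion} applies to each such $\alpha$. The last assertion follows from Lemma~\ref{lem:assumptions}, because subtracting a constant from $U$ only shifts the spectrum.
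\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:persist}]
We repeat the argument of \cite[Theorem 3.1]{GLL}. Take a real normalized $f\in C_c^\infty(\R^d)$ with $\la f,\Hp f\ra<0$, and a unit vector $\Psi\in D(H_0)$. Test \eqref{eq:translate} on $f(x-y)\Psi$ and integrate over $y$. The mixed term in the kinetic energy vanishes because $\int f\nabla f=0$, and we are left with
\[
E\le\la\Psi,H_0\Psi\ra+\la f,\Hp f\ra .
\]
Taking the infimum over $\Psi$ gives $E<E_0$, and Theorem~\ref{thm:criterion} applies.
\end{proof}

\appendix
\section{The assumptions of Betz, Schmidt and Sellke}\label{app}

In our notation, the assumptions of \cite[Theorem 1.2]{BSS} read as follows.\footnote{The pair potential is displayed in \cite{BSS} with an overall minus sign. The assumptions, examples and path measure of that paper refer to the attractive kernel, which is a positive multiple of our $W$. With the opposite sign, (A.2) would force $v=0$ and contradict (B). The positive multiple affects only the constants $C_I$ and $\xi$. The Hamiltonian is the same as ours.}
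\begin{enumerate}
\item[\textbf{(A.1)}] $U:\R^d\to(-\infty,0]$ is a nondecreasing function of $|x|$. For some $\epsilon>0$ it has no zero in $\{|x|<\epsilon\}$, and its limit $U_\infty$ at infinity is strictly larger than its value at $|x|=\epsilon$.
\item[\textbf{(A.2)}] $W$ is continuous, and $W(x,t)$ is a nonincreasing function of $|x|$ for each $t$. There is a constant $C_I<\infty$ such that almost every Brownian path satisfies
\[
\sup_{T>0}\Big|\int_0^T\!\!\int_T^\infty W(x_t-x_s,t-s)\de s\de t\Big|\le C_I .
\]
\item[\textbf{(B)}] For some $l^*,R,\xi>0$ and all $t\in[0,l^*]$, the function $W(x,t)+|x|^2/\xi$ is nonincreasing in $|x|\in[0,R]$.
\end{enumerate}

\begin{lemma}\label{lem:assumptions}
Under {\rm(A.1)}, {\rm(A.2)} and {\rm(B)}, the potential $U-U_\infty$ satisfies \ref{H1}, and \ref{H2} holds.
\end{lemma}

\begin{proof}
By (A.1) we have $U(0)\le U\le U_\infty$, and $U<U_\infty$ on $\{|x|\le\epsilon\}$. This gives \ref{H1}. Assumption (B) fails for $W=0$, so $u\ne0$.

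By the Riemann--Lebesgue lemma, $W(x,t)\to0$ as $|x|\to\infty$. The monotonicity in (A.2) therefore implies $W\ge0$. It follows that, for each $T$,
\[
F_T(x)=\int_0^T\!\!\int_T^{2T}W(x_t-x_s,t-s)\de s\de t\le C_I
\]
almost surely. The functional $F_T$ is continuous for the uniform norm on $[0,2T]$, and every uniform neighbourhood of the zero path has positive Wiener measure. Hence the bound holds for the zero path as well:
\[
C_I\ge F_T(0)=\frac12\int u(k)^2\big(1-\e{-T\omega(k)}\big)^2\de k .
\]
Monotone convergence as $T\to\infty$ gives $\|u\|_2^2\le2C_I$.
\end{proof}

\end{document}
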